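\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pker}{pker}
\DeclareMathOperator{\im}{Im}
\newcommand{\de}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\title[Symplectic orbits and square-integrability]{Symplectic orbits and square-integrability \\ for exponential Lie groups: a short proof}
\author{Claude}
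\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of an exponential Lie group $G$ such that $G/\pker(\pi)$ is unimodular. Belti\c t\u a and van Velthoven proved that one projective orbit of a smooth vector is symplectic precisely when all of them are, and precisely when $\pi$ is square-integrable modulo $\pker(\pi)$. We derive this from two short arguments of linear algebra and the Fourier transform on the real line. Apart from general facts on unitary representations, the proof quotes only the basic theorem of the orbit method.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and let $(\pi,\Hpi)$ be an irreducible unitary representation of $G$. A nonzero smooth vector $\eta$ determines an immersed submanifold
\[
G\cdot[\eta]=\{[\pi(x)\eta] : x\in G\}
\]
of the projective space $\PP(\Hpi)$, its \emph{coherent state orbit} \cite{Pe}. This orbit is called \emph{symplectic} if the Fubini--Study form restricts to a nondegenerate form on it \cite{KS}.

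This note concerns exponential Lie groups, those for which $\exp\colon\fg\to G$ is a diffeomorphism. Its purpose is to give a simpler proof of the following theorem of Belti\c t\u a and van Velthoven \cite[Thm.~1.1]{BV}. As they point out, the nilpotent case had been announced by Lisiecki \cite{Li}.

\begin{theorem}\label{thm:intro}
Suppose that $G$ is exponential and unimodular and that $\ker(\pi)$ is discrete. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G\cdot[\eta]$ is symplectic for some $\eta\in\Hpi^\infty\setminus\{0\}$.
\item $G\cdot[\eta]$ is symplectic for all $\eta\in\Hpi^\infty\setminus\{0\}$.
\item $\pi$ is square-integrable modulo the centre $Z(G)$.
\end{enumerate}
Under these conditions $Z(G)$ is nontrivial, unless $G$ itself is trivial.
\end{theorem}

We also prove the more general statement \cite[Thm.~3.4]{BV}, in which the kernel is arbitrary and only the quotient by the projective kernel is assumed unimodular; see Theorem~\ref{thm:main}.

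The proof in \cite{BV}, the only one known to us, draws on several substantial theorems in addition to the orbit method. The stabiliser of $[\eta]$ is found from the decay theorem of Howe and Moore \cite{HM} and the description of the projective kernel by Bekka and Ludwig \cite{BL}. Square-integrability is detected by a criterion of Moscovici and Verona \cite{MV}. The coadjoint orbit is shown to be closed through the primitive ideal space of a group $C^*$-algebra, by theorems of Rosenberg \cite{Ro} and Pukanszky \cite{Pu}, and it is linked to the moment map by the convexity theorem of Arnal and Ludwig \cite{AL}. The assertion on the centre rests on \cite{BB}.

None of these results is used below. We retain from \cite{BV} the plan of first identifying the stabilisers and then working in an affine space $A\subseteq\fg^*$ that contains the coadjoint orbit $\Oc_\pi$ of $\pi$. The argument has three steps.
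\begin{enumerate}[\rm (1)]
\item The stabiliser of $[\eta]$ preserves the seminorm $\|\de\pi(\cdot)\eta\|$ on $\fg$. A look at eigenvalues shows that it is the projective kernel.
\item By unimodularity, the determinant of the Kirillov form is an invariant polynomial on $A$, and this forces it to be constant. Hence either all the orbits $G\cdot[\eta]$ are symplectic and $\Oc_\pi=A$, or none is and $\Oc_\pi$ is a null set in $A$.
\item Taking Fourier transforms one variable at a time shows that $\pi$ is square-integrable in the first case and not in the second.
\end{enumerate}

The conclusions of these steps are known, and the methods have precedents. Step (1) proves the case of smooth vectors in \cite[Prop.~2.2]{BV}, which is all that the theorem requires. It uses the familiar fact that the isotropy representation of a Riemannian homogeneous space is orthogonal. Step (2) adapts the Pfaffian argument of Moore and Wolf \cite{MW} for nilpotent groups. The transitivity it yields is closely related to the theorem of Lichnerowicz and Medina that unimodular symplectic Lie groups are affinely complete \cite{LM,Me}; see also \cite{An}. The conclusion of step (3) is a case of the criterion of Duflo and Ra\"is \cite{DR} and of \cite{MV}, and the idea behind it is the disintegration of monomial representations over affine spaces, for which see \cite{FL}. Since only the two extreme cases occur here, a short direct proof is possible, and we give it instead of quoting the criterion.

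Section~\ref{sec:irr} carries out the three steps. Section~\ref{sec:symp} identifies the form on a coherent state orbit and deduces the theorems.

\subsection*{Notation}
Representations are unitary and strongly continuous, on separable Hilbert spaces with inner product $(\cdot,\cdot)$ linear in the first variable. We write $\pi\le\rho$ if $\pi$ is equivalent to a subrepresentation of $\rho$. The space of smooth vectors of $\pi$ is $\Hpi^\infty$, and $G_{[\eta]}$ is the stabiliser of the line $[\eta]=\mathbb{C}\eta$. The projective kernel
\[
P=\pker(\pi)=\{x\in G:\pi(x)\text{ is a scalar}\}
\]
is a closed normal subgroup, with Lie algebra $\fp$. The representation $\pi$ is \emph{square-integrable modulo $P$} if $|(\eta,\pi(\cdot)\eta)|\in L^2(G/P)$ for some $\eta\neq0$.

\section{Representations of exponential groups}\label{sec:irr}

From now on $G$ is exponential and $\pi$ is irreducible. Thus $G$ is solvable, no operator $\ad X$, $X\in\fg$, has a nonzero purely imaginary eigenvalue, and $\exp\fh$ is a closed subgroup for each subalgebra $\fh$; see \cite[Ch.~I]{Be}.

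We use the orbit method with Vergne's polarisations. Take any Jordan--H\"older series of ideals of $\fg$. Its quotients are abelian of dimension one or two. Inserting a subspace in each gap of dimension two gives a flag
\begin{equation}\label{eq:flag}
\{0\}=\fg_0\subset\fg_1\subset\dots\subset\fg_n=\fg,\qquad \dim\fg_j=j,\qquad [\fg_j,\fg_j]\subseteq\fg_{j-1}.
\end{equation}
For $\ell\in\fg^*$, put $\chi_\ell(\exp X)=e^{i\ell(X)}$ and
\[
\fg_j(\ell)=\{X\in\fg_j:\ell([X,\fg_j])=0\},\qquad
\fh_j(\ell)=\sum_{i\le j}\fg_i(\ell),\qquad H_j(\ell)=\exp\fh_j(\ell).
\]
The following theorem is due to Kirillov, Bernat, Pukanszky and Vergne; see \cite[Chs.~IV and VI]{Be} or \cite[Ch.~5]{FL}.

\begin{theorem}\label{thm:orbit}
The space $\fh_n(\ell)$ is a subalgebra, $\chi_\ell$ is a character of $H_n(\ell)$, and $\pi_\ell=\ind_{H_n(\ell)}^G\chi_\ell$ is irreducible. The map $\ell\mapsto\pi_\ell$ induces a bijection from the set of coadjoint orbits onto $\widehat G$.
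\end{theorem}

The coadjoint orbit of $\pi$ is $\Oc_\pi=\{\ell\in\fg^*:\pi_\ell\simeq\pi\}$. It does not depend on the flag.

\subsection{Stabilisers of smooth vectors}
The first step needs neither unimodularity nor the orbit method.

\begin{lemma}\label{lem:stab}
For every $\eta\in\Hpi^\infty\setminus\{0\}$ one has $G_{[\eta]}=P=\exp\fp$.
\end{lemma}

\begin{proof}
Let $\fn=\{Y\in\fg:\de\pi(Y)\eta=0\}$, so that $\|\de\pi(Y)\eta\|$ defines a Euclidean norm on $\fg/\fn$. Let $x=\exp X\in G_{[\eta]}$. Since
\[
\de\pi(\Ad(x)Y)\eta=\pi(x)\,\de\pi(Y)\,\pi(x)^{-1}\eta,
\]
the operator $\Ad(x)=e^{\ad X}$ induces an orthogonal operator on $\fg/\fn$. The eigenvalues of the latter have modulus one and are of the form $e^\mu$, with $\mu$ an eigenvalue of $\ad X$. Such a $\mu$ is purely imaginary, hence zero. The orthogonal operator is therefore the identity, that is, $(e^{\ad X}-1)\fg\subseteq\fn$. The entire function $(e^z-1)/z$ has no zero on the spectrum of $\ad X$, so $e^{\ad X}-1$ and $\ad X$ have the same range. Thus
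\begin{equation}\label{eq:central}
[X,\fg]\subseteq\fn\qquad\text{whenever }\exp X\in G_{[\eta]}.
\end{equation}

As $\exp\fn$ fixes $\eta$, it follows from \eqref{eq:central} that $\fn$ is an ideal. The normal subgroup $\exp\fn$ then fixes every vector of the total set $\pi(G)\eta$, so it lies in $\ker(\pi)$. Now \eqref{eq:central} shows that, if $\exp X\in G_{[\eta]}$, then $\exp(\RR X)$ is central modulo $\ker(\pi)$, and hence $X\in\fp$ by Schur's lemma. Therefore $G_{[\eta]}\subseteq\exp\fp\subseteq P\subseteq G_{[\eta]}$.
\end{proof}

\subsection{A dichotomy for coadjoint orbits}
Define $\lambda\in\fp^*$ and the character $\chi$ of $P$ by
\[
\pi(\exp X)=\chi(\exp X)I=e^{i\lambda(X)}I,\qquad X\in\fp.
\]
The functional $\lambda$ is $\Ad(G)$-invariant, so $\lambda([\fg,\fp])=0$. Consequently
\[
A=\{\ell\in\fg^*:\ell|_\fp=\lambda\}
\]
is an $\Ad^*(G)$-invariant affine space of dimension $\dim\fg/\fp$, and each $\ell\in A$ defines an alternating form on $\fg/\fp$ by
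\[
B_\ell(X+\fp,Y+\fp)=\ell([X,Y]).
\]
If $\fg=\fp$, this form counts as nondegenerate, with determinant $1$.

Note that $\Oc_\pi\subseteq A$. Indeed, realise $\pi=\pi_\ell$ by left translations on functions satisfying $f(yh^{-1})=\delta(h)\chi_\ell(h)f(y)$ for $h\in H=H_n(\ell)$, where $\delta>0$ is the usual modular factor. If $x\in P$, then $f(x^{-1})=\chi(x)f(e)$ for every continuous $f$ in this space. One can choose such an $f$ with $f(e)=1$ that vanishes at any given point outside $H$. Hence $x\in H$ and $\chi(x)=\delta(x)\chi_\ell(x)$. Taking moduli gives $\delta(x)=1$, so that $\chi=\chi_\ell|_P$ and $\ell\in A$.

\begin{lemma}\label{lem:dich}
If $G/P$ is unimodular, then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $B_\ell$ is nondegenerate for all $\ell\in A$, and $\Oc_\pi=A$.
\item $B_\ell$ is degenerate for all $\ell\in A$, and $\Oc_\pi$ is a Lebesgue null set in $A$.
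\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis of $\fg/\fp$ and consider the polynomial $D(\ell)=\det B_\ell$ on $A$. Unimodularity of $G/P$ gives
\[
D(\Ad^*(x)\ell)=\big(\det\Ad_{\fg/\fp}(x)\big)^{-2}D(\ell)=D(\ell).
\]
The orbit of $\ell$ has tangent space $\{\ell\circ\ad X:X\in\fg\}$, whose dimension is the rank of $B_\ell$. So this orbit is open in $A$ if $D(\ell)\ne0$, and it has lower dimension, hence measure zero, if $D(\ell)=0$.

If $D$ vanishes identically, we are in case (b). Otherwise $D$ is a nonzero constant on some open orbit and so, being a polynomial, on all of $A$. Then all orbits in $A$ are open. Since $A$ is connected, there is only one, and we are in case (a).
\end{proof}

\subsection{Square-integrability}
We first record three general facts, which are standard and have nothing to do with $G$ being exponential.

\begin{lemma}\label{lem:general}
Let $\rho=\int_\RR^\oplus\rho_t\,\de t$ be a direct integral of nonzero representations of $G$.
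\begin{enumerate}[\rm (i)]
\item If every $\rho_t$ is a multiple of $\pi$, then so is $\rho$.
\item If $\pi\le\rho$, then $\{t:\pi\le\rho_t\}$ is not a null set.
\item $\pi$ is square-integrable modulo $P$ if and only if $\pi\le\ind_P^G\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A direct integral over $\RR$ of representations equivalent to a fixed one is a multiple of that one \cite[Prop.~8.1.7]{Di}. Apply this to the countably infinite multiples of the $\rho_t$.

(ii) Let $v=(v_t)$ be a unit vector in a subspace on which $\rho$ is equivalent to $\pi$. For a Borel set $S\subseteq\RR$, the compression to this subspace of multiplication by $1_S$ is a scalar, by Schur's lemma. Hence
\[
\int_S(\rho_t(x)v_t,v_t)\,\de t=(\rho(x)v,v)\int_S\|v_t\|^2\,\de t,\qquad x\in G.
\]
So, for almost every $t$, the equality $(\rho_t(x)v_t,v_t)=(\rho(x)v,v)\|v_t\|^2$ holds on a countable dense subset of $G$, and then on $G$ by continuity. For such $t$, the vector $v_t$ is zero or generates a copy of $\pi$.

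(iii) If $|(\eta,\pi(\cdot)\eta)|\in L^2(G/P)$ and $\eta\ne0$, then $\xi\mapsto(\xi,\pi(\cdot)\eta)$, on its natural domain, is a nonzero closed densely defined intertwiner from $\pi$ to $\ind_P^G\chi$. Its polar decomposition gives $\pi\le\ind_P^G\chi$. Conversely, let $\Hpi$ be a closed invariant subspace of the induced space. Choose in the induced space a continuous $f$, compactly supported modulo $P$, whose projection $\eta$ onto $\Hpi$ is nonzero. Then
\[
|(\eta,\pi(x)\eta)|=|(\eta,f(x^{-1}\,\cdot\,))|\le\int_{G/P}|\eta(xy)|\,|f(y)|\,\de\dot y,
\]
and the right-hand side is in $L^2(G/P)$ by Minkowski's inequality.
\end{proof}

\begin{proposition}\label{prop:sq}
If $\Oc_\pi=A$, then $\pi$ is square-integrable modulo $P$. If $\Oc_\pi$ is a null set in $A$, then it is not.
\end{proposition}

\begin{proof}
Choose the Jordan--H\"older series through the ideal $\fp$, say $\fp=\fg_k$ in \eqref{eq:flag}. Since $\fg_j(\ell)\cap\fg_{j-1}\subseteq\fg_{j-1}(\ell)$, we have $\fh_{j-1}(\ell)=\fh_j(\ell)\cap\fg_{j-1}$. Thus each $\fh_j(\ell)$ is a subalgebra of $\fh_n(\ell)$, and contains $\fh_{j-1}(\ell)$ as an ideal of codimension at most one. For $\ell\in A$ and $k\le j\le n$, put
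\[
\rho_j(\ell)=\ind_{H_j(\ell)}^G\chi_\ell .
\]
As $\fh_k(\ell)=\fp$ and $P=\exp\fp$, the two ends of this chain are
\[
\rho_k(\ell)=\ind_P^G\chi,\qquad \rho_n(\ell)=\pi_\ell .
\]

For $k<j\le n$, choose $\varepsilon_j\in\fg^*$ vanishing on $\fg_{j-1}$ but not on $\fg_j$. The line $\ell+\RR\varepsilon_j$ lies in $A$, and we claim that
\begin{equation}\label{eq:step}
\int_\RR^\oplus\rho_j(\ell+t\varepsilon_j)\,\de t\quad\text{is a nonzero multiple of}\quad\rho_{j-1}(\ell).
\end{equation}
Because $[\fg_j,\fg_j]\subseteq\fg_{j-1}$, the groups $H_{j-1}$ and $H_j$ do not change along this line. If they coincide, then $\rho_j(\ell+t\varepsilon_j)=\rho_{j-1}(\ell)$ for all $t$. Otherwise $H_j/H_{j-1}\cong\RR$, with characters $\chi_{t\varepsilon_j}$, and the Fourier transform gives
\[
\ind_{H_{j-1}}^{H_j}\chi_\ell\simeq\chi_\ell\otimes\ind_{H_{j-1}}^{H_j}1\simeq\int_\RR^\oplus\chi_{\ell+t\varepsilon_j}\,\de t .
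\]
Inducing to $G$ proves \eqref{eq:step}, since induction can be done in stages and commutes with direct integrals \cite{Ma}.

Suppose that $\Oc_\pi=A$, so that $\rho_n(\ell)\simeq\pi$ for all $\ell\in A$. By \eqref{eq:step}, Lemma~\ref{lem:general}(i) and descending induction on $j$, every $\rho_j(\ell)$ is a multiple of $\pi$. In particular, $\pi\le\ind_P^G\chi$.

Suppose that $\Oc_\pi$ is null, and let $E_j=\{\ell\in A:\pi\le\rho_j(\ell)\}$, so that $E_n=\Oc_\pi$. If $E_j$ is null, then by Fubini's theorem $\{t:\ell+t\varepsilon_j\in E_j\}$ is null for almost every $\ell\in A$. By \eqref{eq:step} and Lemma~\ref{lem:general}(ii), no such $\ell$ lies in $E_{j-1}$, so $E_{j-1}$ is null. Hence $E_k\neq A$, which means that $\pi\not\le\ind_P^G\chi$.

Both assertions now follow from Lemma~\ref{lem:general}(iii).
\end{proof}

\section{Symplectic orbits and square-integrability}\label{sec:symp}

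\subsection{The form on a coherent state orbit}
Let $\eta\in\Hpi^\infty$ be a unit vector. The chart $[\xi]\mapsto\xi/(\xi,\eta)-\eta$ identifies the tangent space of $\PP(\Hpi)$ at $[\eta]$ with $\eta^\perp$, and the Fubini--Study form there is $\omega(v,w)=2\im(v,w)$. The value of the moment map at $[\eta]$ is the real functional
\[
J_\eta(X)=-i\,(\de\pi(X)\eta,\eta),\qquad X\in\fg .
\]
It belongs to $A$, because $\de\pi(X)=i\lambda(X)I$ for $X\in\fp$. The calculation in the next proof is the usual one; cf.\ \cite{KS} and \cite[Lem.~3.1]{BV}.

\begin{lemma}\label{lem:form}
The orbit $G\cdot[\eta]$ is symplectic if and only if $B_{J_\eta}$ is nondegenerate.
\end{lemma}

\begin{proof}
The derivative at the identity of $x\mapsto[\pi(x)\eta]$ sends $X$ to $v_X=\de\pi(X)\eta-iJ_\eta(X)\eta$. By Lemma~\ref{lem:stab}, it identifies $\fg/\fp$ with the tangent space of the orbit at $[\eta]$. Since $J_\eta$ is real and the operators $\de\pi(X)$ are skew-symmetric,
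\[
\omega(v_X,v_Y)=2\im(\de\pi(X)\eta,\de\pi(Y)\eta)=-i\,(\de\pi([X,Y])\eta,\eta)=J_\eta([X,Y]).
\]
So the form on the orbit equals $B_{J_\eta}$ at $[\eta]$. Being $G$-invariant, it has constant rank.
\end{proof}

\subsection{Representations with symplectic orbits}
We can now prove the general form of the theorem.

\begin{theorem}\label{thm:main}
Let $G$ be an exponential Lie group and $\pi$ an irreducible representation for which $G/\pker(\pi)$ is unimodular. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G\cdot[\eta]$ is symplectic for some $\eta\in\Hpi^\infty\setminus\{0\}$.
\item $G\cdot[\eta]$ is symplectic for all $\eta\in\Hpi^\infty\setminus\{0\}$.
\item $\pi$ is square-integrable modulo $\pker(\pi)$.
\item $\Oc_\pi=A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:form} and Proposition~\ref{prop:sq}, all four assertions hold in case (a) of Lemma~\ref{lem:dich}, and all four fail in case (b).
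\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
For $x\in P$, the continuous map $y\mapsto xyx^{-1}y^{-1}$ sends the connected group $G$ into the discrete group $\ker(\pi)$, so $x$ is central. Together with Schur's lemma, this gives $P=Z(G)$. In particular, $\Ad(G)$ acts trivially on $\fp$, whence $\det\Ad_{\fg/\fp}=\det\Ad=1$. Thus $G/P$ is unimodular, and the equivalences follow from Theorem~\ref{thm:main}.

If the conditions hold and $Z(G)$ is trivial, then $\fg^*=A=\Oc_\pi$ is a single coadjoint orbit. It contains the fixed point $0$, so $\fg=\{0\}$.
\end{proof}

\end{document}
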